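\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rephrased}{Theorem~\ref{thm:main}}
\setlist{noitemsep,topsep=3pt,leftmargin=*}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of $\chi$-boundedness for curves crossing a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Rok and Walczak: for every $t\geq 1$, curves that meet a fixed curve in at least one and at most $t$ points give rise to a $\chi$-bounded class of intersection graphs.
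The original proof builds on the $\chi$-boundedness of outerstring graphs and on a theorem of Chudnovsky, Scott, and Seymour about string graphs.
Ours uses neither, and it yields the explicit bound $\chi\leq 2^{t^2\cdot 2^{O(\omega^2)}}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

By a \emph{curve} we mean a simple arc in the plane.
A finite family of curves defines a \emph{string graph}, in which two curves are adjacent when they have a common point.
A class of graphs is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is at most some function of their clique number $\omega$.
String graphs in general do not have this property \cite{PKK}.
Rok and Walczak \cite{RW} showed that they acquire it once every curve has to meet one fixed curve a positive but bounded number of times.
We reprove their theorem and add an explicit bound.

\begin{theorem}
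\label{thm:main}
For every integer $t\geq 1$, the intersection graphs of curves that each meet a fixed curve in at least one and at most $t$ points form a $\chi$-bounded class.
Specifically, they satisfy $\chi\leq 2^{t^2\cdot 2^{O(\omega^2)}}$.
\end{theorem}

Apart from basic plane topology, the only outside fact we use is that planar graphs have bounded chromatic number.
We take the bound to be $4$, but the elementary bound of $6$ would do with larger constants.

\subsection*{Context}

Gyárfás \cite{Gya} proved that circle graphs are $\chi$-bounded, using distance levels.
Work of McGuinness \cite{McG96,McG00}, Suk \cite{Suk}, and Lasoń et~al.\ \cite{LMPW} led to the same conclusion for \emph{outerstring graphs}, defined by curves in a half-plane with an endpoint on its boundary.
That result is due to Rok and Walczak \cite{RWouter}, with a bound of the form $2^{2^{O(\omega^2)}}$.

The proof of Theorem~\ref{thm:main} in \cite{RW} has three substantial parts.
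The outerstring theorem is the base of an induction on $t$.
A theorem of Chudnovsky, Scott, and Seymour \cite{CSS} supplies a ball of radius $2$ with large chromatic number, and it is the reason why no bound is stated in \cite{RW}.
Finally, a clique-building argument is run twice, by means of so-called $(\xi,h)$-families.

Later work has placed these results in more general settings.
Davies et~al.\ \cite{DKMW} deduced the outerstring theorem from a theorem of Scott and Seymour on induced subdivisions.
Briański, Davies, and Walczak have announced that ordered graphs excluding an induced ordered matching are $\chi$-bounded (see \cite{AC}); we know of no published proof.
Abrishami et~al.\ \cite{ABD} showed that a string graph with large chromatic number contains a large clique or a large induced Burling graph, and their proof also relies on \cite{CSS}.

We keep the framework of Rok and Walczak.
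The reduction to $LR$-families, the $\xi$-families, and the idea of repeatedly finding support either from the side or by a skeleton are theirs \cite{RWouter,RW}.
Lemmas \ref{lem:planar}, \ref{lem:nested}, and~\ref{lem:gap} are variants of lemmas in \cite{RW}, which in turn draw on \cite{LMPW,McG96,McG00,Suk,SW}; we prove them in full.
The caps in Lemma~\ref{lem:side} follow the brackets of \cite{RWouter}.
The simplification comes from three changes.
\begin{itemize}
\item We take distance levels among the two ends of the curves instead of the whole curves.
A planarity argument (Lemma~\ref{lem:labels}) lets us assume that the two ends of a curve lie on the same or consecutive levels.
This replaces the theorem from \cite{CSS}.
\item We distinguish \emph{narrow} and \emph{wide} skeletons.
This replaces the $(\xi,h)$-families, and the argument is run only once.
\item We build cliques by two short halving inductions (Lemmas \ref{lem:side} and~\ref{lem:skeleton}) that allow the two ends of a curve to coincide.
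The outerstring theorem thus becomes a special case instead of a prerequisite.
\end{itemize}

\subsection*{Quasi-planarity}

In \cite{RW}, Theorem~\ref{thm:main} is applied to bound the number of edges of $k$-quasi-planar graphs.
We do not revisit that application; see \cite{Sad} for a recently announced linear bound.

\section{Proof of Theorem~\ref{thm:main}}

\subsection*{Setup}

All families are finite.
For a family $\cF$ of subsets of the plane, $\chi(\cF)$ and $\omega(\cF)$ refer to its intersection graph.
Define
\[
f(0)=99,\qquad f(k)=\bigl(f(k-1)+1\bigr)^{2^{k+8}}\quad\text{for }k\geq 1.
\]
Since $\log f(k)\leq 2^{k+9}\log f(k-1)$, we have $f(k)=2^{2^{O(k^2)}}$.

\begin{rephrased}[rephrased]
Let $\cF$ be a family of curves, each with at least one and at most $t$ points on a curve $c_0$.
If $\omega(\cF)\leq k$, then $\chi(\cF)\leq 2t\,(f(k)+4)^{(t+1)(2t+1)}$.
\end{rephrased}

By the Schoenflies theorem, we may take $c_0$ to be a segment.
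A routine perturbation, which preserves the intersection graph, makes the curves polygonal and in general position, each crossing $c_0$ at least once and at most $2t$ times.
(Replace each curve by a nearby polygonal tree that meets $c_0$ in the same points and passes through a chosen common point with each neighbor, so that no tree contains another.
Then walk almost once around each tree at a small distance.)

Surround $c_0$ by a thin disc that meets the curves only in short disjoint arcs, one for each crossing.
Send a boundary point of the disc that lies on no curve to infinity, by a homeomorphism of the sphere that turns the disc into the lower half-plane and keeps the curves polygonal.
We call the horizontal axis the \emph{baseline} and write $H^+$ for the closed upper half-plane.
Now the curves intersect one another only above the baseline.
Each curve $c$ meets $H^+$ in \emph{pieces} $P_0(c),\ldots,P_s(c)$, numbered along $c$, where $1\leq s\leq 2t$.

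\subsection*{Initial reduction}

An \emph{arm} is a polygonal curve in $H^+$ whose only point on the baseline is one of its endpoints, the \emph{basepoint}.
A \emph{pair} $c$ consists of two arms $L(c)$ and $R(c)$ that are either disjoint or identical.
The letters are only names, so $L(c)$ need not be to the left of $R(c)$.
We treat $c$ as the set $L(c)\cup R(c)$, call it the \emph{owner} of its arms, and write $I(c)$ for the closed segment (possibly a point) between their basepoints.

An \emph{$LR$-family} is a family of pairs, no two with a common basepoint, with the following property: if an arm $x$ of $c$ meets an arm $y$ of $c'\neq c$, then $(x,y)=(L(c),R(c'))$ or $(x,y)=(R(c),L(c'))$.
The family is \emph{laminar} if any two of the segments $I(c)$ are nested or disjoint.
In particular, arms with distinct basepoints, viewed as pairs with $L(c)=R(c)$, always form a laminar $LR$-family.

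\begin{theorem}
\label{thm:laminar}
Every laminar $LR$-family $\cF$ with $\omega(\cF)\leq k$ satisfies $\chi(\cF)\leq f(k)$.
\end{theorem}

Suppose the arms of an $LR$-family are partitioned into classes.
A pair is \emph{split} if its arms lie in different classes.
The \emph{link graph} has the classes as vertices, and each split pair gives an edge between the classes of its arms.

\begin{lemma}
\label{lem:planar}
If the link graph is planar, then the split pairs can be colored with $4$ colors so that two of them get different colors whenever they have intersecting arms in a common class.
\end{lemma}

\begin{proof}
Color the link graph properly, and give $c$ the color of the class of $L(c)$.
If $R(c)$ and $L(c')$ lie in one class, then the edge given by $c$ joins the classes of $L(c)$ and $L(c')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:laminar}]
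We color the curves with each value of $s$ separately.
For $0\leq i\leq j\leq s$, say that $(i,j)$ is \emph{resolved} on a subfamily if $P_i(c)\cap P_j(c')=\emptyset$ for all distinct $c,c'$ in it.
Suppose that every $(i',j')$ with $j'-i'<j-i$ is resolved on $\cE$.
We show that $\cE$ can be partitioned into $f(k)+4$ subfamilies on which $(i,j)$ is resolved.
This suffices: there are at most $(t+1)(2t+1)$ choices of $(i,j)$, and resolving them in order of increasing $j-i$ partitions the curves into independent sets.

If $i=j$, shorten the pieces $P_i(c)$ slightly at one end, where necessary, to turn them into arms, and apply Theorem~\ref{thm:laminar}.

If $i<j$, let $M(c)$ be the part of $c$ between $P_i(c)$ and $P_j(c)$.
Turn these two pieces into arms $L(c)$ and $R(c)$ based at the ends of $M(c)$, again by shortening.
By the assumption on $\cE$, the resulting pairs form an $LR$-family, the curves $M(c)$ are pairwise disjoint, and $M(c)$ meets arms only at its two ends.
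Take as classes the components of the intersection graph of all the arms.
Their unions are disjoint connected sets, and contracting them turns the curves $M(c)$ into a plane drawing of the link graph.
By Lemma~\ref{lem:planar}, the split pairs can be properly colored with $4$ colors.

Arms from different classes are disjoint.
By Theorem~\ref{thm:laminar}, it therefore remains to check that the pairs with both arms in a given class form a laminar family.
Suppose that the ends of $I(c)$ and $I(c')$ alternate for two such pairs.
In the union of the class, join the ends of $I(c)$ by a path $\gamma$ and the ends of $I(c')$ by a path $\gamma'$.
These paths touch the baseline only at their ends, so $\gamma$ avoids $M(c')$ and $\gamma'$ avoids $M(c)$.
After a small perturbation, $\gamma$ and $\gamma'$ cross an odd number of times, because they lie in $H^+$ and their ends alternate.
Then the closed curves $\gamma\cup M(c)$ and $\gamma'\cup M(c')$ also cross an odd number of times, which is impossible.
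\end{proof}

\subsection*{Overview of the proof of Theorem~\ref{thm:laminar}}

By induction on $k$, neighborhoods have bounded chromatic number.
We show that a family with large chromatic number then has a subfamily with large chromatic number that is \emph{supported} in one of six ways (Lemma~\ref{lem:support}).
Its members all meet arms that either start on one side of it or run disjointly from the baseline to a curve enclosing it.
Repeating this step gives many nested subfamilies supported in the same way.
We then build a clique one vertex at a time, each time choosing a pair that meets all the relevant supporting arms of about half of these subfamilies.

\subsection*{More notation and terminology}

An \emph{interval} is an open, possibly unbounded interval of the baseline.
For an interval $J$, let $\cF(J)=\{c\in\cF\colon I(c)\subset J\}$.
The \emph{gap} of two arms $x$ and $y$ is the interval between their basepoints, and $\cF(x,y)$ stands for $\cF(J)$ where $J$ is this gap.
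For families of arms or pairs, $\mathcal{A}\prec\mathcal{B}$ means that all basepoints of $\mathcal{A}$ precede all basepoints of $\mathcal{B}$ from left to right.
Whenever we speak of two intersecting arms, they are distinct and hence have different owners.

A \emph{cap} is a curve in $H^+$ that meets the baseline exactly in its two endpoints.
It separates $H^+$ into a bounded \emph{inside}, which contains the interval between the endpoints, and an unbounded \emph{outside}.
Two intersecting arms $x$ and $y$ determine the \emph{cap of $x$ and $y$}: follow $x$ from its basepoint to its first point on $y$, and then follow $y$ to its basepoint.

\subsection*{Reduction to \texorpdfstring{$\xi$}{xi}-families}

For an integer $\xi\geq 100$, a \emph{$\xi$-family} is a laminar $LR$-family in which the pairs meeting any given pair, that pair included, have chromatic number at most $\xi$.
Subfamilies of $\xi$-families are again $\xi$-families.

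\begin{lemma}
\label{lem:xi}
Every $\xi$-family $\cF$ with $\omega(\cF)\leq k$ satisfies $\chi(\cF)\leq\xi^{2^{k+8}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:laminar} from Lemma~\ref{lem:xi}]
The case $k=0$ is trivial.
For $k\geq 1$, the neighbors of any pair have clique number at most $k-1$.
By induction, $\cF$ is a $\xi$-family with $\xi=f(k-1)+1$.
\end{proof}

\subsection*{Dealing with \texorpdfstring{$\xi$}{xi}-families}

Call an interval $J$ \emph{heavy} for a $\xi$-family $\cF$ if $\chi(\cF(J))>2\xi$.

\begin{lemma}
\label{lem:nested}
Let $\cF$ be a $\xi$-family.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every point $p$, the pairs $c\in\cF$ with $p\in I(c)$ have chromatic number at most $5\xi$.
\item If $\chi(\cF(J))>8r\xi$, then $J$ contains $r$ disjoint intervals that are heavy for $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List these pairs as $c_1,\ldots,c_n$ with $I(c_1)\supset\cdots\supset I(c_n)$.
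Suppose that arms of $c_i$ and $c_j$ intersect, where $i<j$, and let $\nu$ be their cap.
Each $c_h$ with $i<h<j$ has exactly one of its two basepoints inside $\nu$.
If it misses $c_i$ and $c_j$, then it has one arm inside $\nu$ and the other outside.
By the $LR$ property, those with $L(c_h)$ inside are pairwise disjoint, and so are those with $R(c_h)$ inside.
Hence $\chi(\{c_{i+1},\ldots,c_{j-1}\})\leq 2\xi+2$.
Cut the list greedily into runs of chromatic number $2\xi+3$, the last one possibly smaller.
Intersecting pairs lie in the same run or in consecutive runs, so $4\xi+6\leq 5\xi$ colors suffice.

(2) Cut $J$, at a point that is not a basepoint, into a left part $J'$ with $\chi(\cF(J'))=2\xi+1$ and a right part $J''$.
By (1), we have $\chi(\cF(J''))>8r\xi-(2\xi+1)-5\xi\geq 8(r-1)\xi$, and we continue in $J''$.
\end{proof}

The next lemma will be used twice, with labels given by position and by distance.

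\begin{lemma}
\label{lem:labels}
Let the arms of a laminar $LR$-family $\cF$ be labeled with integers so that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item the labels are non-decreasing in the left-to-right order of basepoints, or
\item the labels of intersecting arms differ by at most $1$.
\end{enumerate}
Let $\cF_d$ consist of the pairs having one arm labeled $d$ and the other labeled $d$ or $d+1$, and let $m=\max_d\chi(\cF_d)$.
Then $\cF$ can be colored with $3m+64$ colors so that two intersecting arms have owners of different colors whenever their labels differ by at most $1$.
\end{lemma}

\begin{proof}
Color each $\cF_d$ properly with one of three disjoint palettes of size $m$, chosen according to $d\bmod 3$.
If arms of $\cF_d$ and $\cF_{d'}$ have labels differing by at most $1$, then $\lvert d-d'\rvert\leq 2$, so either $d=d'$ or the palettes differ.

It remains to color the \emph{far} pairs, whose two labels differ by at least $2$, with $64$ new colors.
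Let $X_d$ be the set of arms labeled $d$ or $d+1$.
For each $r\in\{0,1,2\}$, define classes using the sets $X_d$ with $d\equiv r\pmod 3$.
In case (a), the classes are these sets, and their basepoints span disjoint segments of the baseline.
In case (b), the classes are the components of their intersection graphs, and their unions are disjoint connected subsets of $H^+$.
Every remaining arm forms a class by itself.

The lower semicircles with diameters $I(c)$ are pairwise disjoint by laminarity.
Contracting the segments or the unions therefore gives a plane drawing of the link graph, apart from the remaining arms, which are vertices of degree at most $1$.
So the link graph is planar.
All far pairs are split, and Lemma~\ref{lem:planar} gives a $4$-coloring of them for each $r$.
Two intersecting arms in $X_d$ share a class when $r\equiv d\pmod 3$, so the product of the three colorings is as required.
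\end{proof}

\begin{lemma}
\label{lem:gap}
For every integer $\beta\geq\xi$, a $\xi$-family $\cF$ can be partitioned into at most $22\beta$ subfamilies so that $\chi(\cF(x,y))>\beta$ for any two intersecting arms $x,y$ of the same subfamily.
In particular, if $\chi(\cF)>22\beta$, then $\cF$ has intersecting arms $x,y$ with $\chi(\cF(x,y))>\beta$.
\end{lemma}

\begin{proof}
Cut the baseline greedily, at points that are not basepoints, into consecutive intervals $J_1,\ldots,J_n$ with $\chi(\cF(J_d))=\beta+1$ for $d<n$ and $\chi(\cF(J_n))\leq\beta+1$.
Give label $d$ to the arms based in $J_d$.
Lemma~\ref{lem:nested}\,(1) yields $\chi(\cF_d)\leq 2\beta+2+5\xi$, so Lemma~\ref{lem:labels}\,(a) provides a coloring with at most $6\beta+15\xi+70\leq 22\beta$ colors.
Intersecting arms within one color class have labels differing by at least $2$, so their gap contains some $J_d$ with $d<n$.
\end{proof}

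We now define the six \emph{types} of support of a subfamily $\cG$ in a $\xi$-family $\cF$.
We say that $\cG$ is \emph{supported from the side} by a set $\cS$ of arms of $\cF$ if $\cS\prec\cG$ and every arm $L(c)$ with $c\in\cG$ meets an arm in $\cS$.
We also allow $\cG\prec\cS$ in place of $\cS\prec\cG$, and $R$ in place of $L$.
This gives four types.

A \emph{pillar} of a cap $\nu$ is the part of an arm of $\cF$ from its basepoint, which must lie inside $\nu$, to its first point on $\nu$.
Its owner is the owner of that arm.
A \emph{skeleton} $(\nu,\cU)$ consists of a cap $\nu$ and a set $\cU$ of pairwise disjoint pillars of $\nu$.
It \emph{supports} $\cG$ if every pair in $\cG$ lies inside $\nu$ and meets a pillar in $\cU$.
The last two types are as follows.
The support is \emph{narrow} if no segment $I(c)$ with $c\in\cG$ contains the basepoint of a pillar in $\cU$, and it is \emph{wide} if every such segment does.

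The pillars of a skeleton $(\nu,\cU)$ have three simple properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If two arms $x,y$ inside $\nu$ intersect, then every pillar based in their gap meets $x$ or $y$.
\item\label{P2} If an arm $x$ inside $\nu$ meets a pillar $u$, then $x$ meets every pillar based in the gap of $x$ and $u$.
\item\label{P3} If the skeleton supports $\cG$, then every interval heavy for $\cG$ contains the basepoint of a pillar.
\end{enumerate}
Indeed, in \ref{P1} and \ref{P2}, the cap of the two curves lies inside $\nu$ and separates their gap from $\nu$; in \ref{P2}, no other pillar meets $u$.
For \ref{P3}, suppose that no pillar is based in $J$.
By \ref{P2}, every pair in $\cG(J)$ meets the pillar based nearest to $J$ on its left or on its right, so $\chi(\cG(J))\leq 2\xi$.

\begin{lemma}
\label{lem:support}
For every integer $\alpha\geq\xi$, a $\xi$-family $\cF$ with $\chi(\cF)>\xi^4\alpha$ has a subfamily $\cG$ with $\chi(\cG)>\alpha$ that has support of one of the six types in $\cF$.
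\end{lemma}

\begin{proof}
In each component of the intersection graph of the arms, call the arm with leftmost basepoint the \emph{root}.
Label every arm with its distance from the root, and shift the labels of whole components so that labels in different components differ by at least $2$.
The coloring from Lemma~\ref{lem:labels}\,(b) is then proper.
As $\chi(\cF)>10^6\xi\alpha$, there is $d$ with $\chi(\cF_d)>22\cdot 200\xi\alpha$.
All arms of $\cF_d$ lie in one component.

By Lemma~\ref{lem:gap}, $\cF_d$ has intersecting arms $x,y$ with $\chi(\cF_d(x,y))>200\xi\alpha$.
Let $\nu$ be their cap, and let $\mathcal{N}$ consist of the pairs in $\cF$ that meet the owner of $x$ or of $y$.
Then $\chi(\mathcal{N})\leq 2\xi$.
The family $\cE=\cF_d(x,y)\setminus\mathcal{N}$ lies inside $\nu$ and satisfies $\chi(\cE)>180\xi\alpha$.

For $c\in\cE$, take a shortest path of arms from an arm of $c$ labeled $d$ to the root.
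The basepoint of the root is not inside $\nu$, so some arm on this path meets $\nu$.
The first arm does not.
Neither does any arm after the second, because its label is at most $d-2$ while $x$ and $y$ have labels at least $d$.
Thus the second arm, which we call $s(c)$, meets both $c$ and $\nu$, and its owner belongs to $\mathcal{N}$.
Color $\mathcal{N}$ properly with $2\xi$ colors, and group the pairs $c\in\cE$ by the color of the owner of $s(c)$.
Some group $\cE'$ has $\chi(\cE')>90\alpha$, and the set $\cS=\{s(c)\colon c\in\cE'\}$ consists of pairwise disjoint arms.

The arms in $\cS$ that are based inside $\nu$ give a skeleton $(\nu,\cU)$.
The pairs in $\cE'$ that meet a pillar in $\cU$ fall into two subfamilies, one with narrow and one with wide support.
We are done unless both have chromatic number at most $\alpha$.
In that case, the family $\cE''$ of pairs in $\cE'$ meeting no pillar in $\cU$ has $\chi(\cE'')>88\alpha$.
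By Lemma~\ref{lem:gap}, it has intersecting arms whose gap $J$ satisfies $\chi(\cE''(J))>4\alpha$.
By \ref{P1}, no arm in $\cS$ is based in $J$.
Group the pairs $c\in\cE''(J)$ by the side of $J$ on which $s(c)$ is based and by an arm of $c$ (that is, $L$ or $R$) that $s(c)$ meets.
Each of the four groups is supported from the side, and one of them has chromatic number greater than $\alpha$.
\end{proof}

\subsection*{Reduction to towers}

A \emph{tower} in a $\xi$-family $\cF$ is a sequence
\[
\cF=\cG_0\supseteq\cH_1\supseteq\cG_1\supseteq\cdots\supseteq\cH_m\supseteq\cG_m
\]
such that for $1\leq j\leq m$,
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\chi(\cG_{j-1}(x,y))>48\xi$ for any two intersecting arms $x,y$ of $\cH_j$,
\item\label{T2} $\cG_j$ is given a support in $\cH_j$, of one of the six types.
\end{enumerate}
When the support in \ref{T2} is a skeleton, we denote it by $(\nu_j,\cU_j)$.
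The following two lemmas turn many supports of one type into a clique.

\begin{lemma}
\label{lem:side}
Let $\cG$ be a subfamily and $\cS_1,\ldots,\cS_{2^n}$ be sets of arms of a $\xi$-family, with $\cS_1\prec\cdots\prec\cS_{2^n}\prec\cG$.
Suppose that every arm $L(c)$ with $c\in\cG$ meets an arm from each $\cS_i$.
If $\chi(\cG)>4\xi(2^n-1)$, then $\bigcup_i\cS_i$ contains $n$ pairwise intersecting arms.
\end{lemma}

\begin{lemma}
\label{lem:skeleton}
In a tower, let $\Lambda$ be a set of\/ $2^{n+1}-2$ indices whose supports are skeletons, all narrow or all wide.
Let $J$ be an interval containing three disjoint intervals that are heavy for every $\cG_j$ with $j\in\Lambda$.
Then there is a clique of $n$ pairs, each owning a pillar in $\bigcup_{j\in\Lambda}\cU_j$ that is based in $J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:xi} from Lemmas \ref{lem:side} and~\ref{lem:skeleton}]
Let $m=6\cdot 2^{k+2}$, and suppose that $\chi(\cF)>\xi^{2^{k+8}}\geq\xi^{7m+k+3}$.
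We build a tower.
If $\chi(\cG_{j-1})>\xi^7\alpha$ with $\alpha\geq\xi$, then Lemma~\ref{lem:gap} with $\beta=48\xi$ gives $\cH_j$ with $\chi(\cH_j)>\xi^4\alpha$, because $22\cdot 48\xi\leq\xi^3$.
Lemma~\ref{lem:support} then gives $\cG_j$ with $\chi(\cG_j)>\alpha$.
After $m$ steps, we have $\chi(\cG_m)>\xi^{k+3}$, and at least $2^{k+2}$ of the supports are of the same type.

Suppose that these are supports $\cS_j$ from the side.
Reflecting the plane and exchanging the names $L$ and $R$ if necessary, we may assume that $\cS_j\prec\cG_j$ and that the arms $L(c)$ are the ones supported.
For two such indices $i<j$, the arms in $\cS_j$ belong to $\cH_j\subseteq\cG_i$, so $\cS_i\prec\cS_j\prec\cG_m$.
Apply Lemma~\ref{lem:side} to $\cG_m$ with $n=k+1$.
The owners of the resulting arms form a clique of size $k+1$.

If the supports are skeletons, then Lemma~\ref{lem:nested}\,(2) gives three disjoint intervals heavy for $\cG_m$.
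Apply Lemma~\ref{lem:skeleton} with $n=k+1$ and with the whole baseline as $J$.
In both cases, we contradict $\omega(\cF)\leq k$.
\end{proof}

\subsection*{Dealing with towers}

Both remaining proofs go by induction on $n$, the case $n=0$ being trivial.

\begin{proof}[Proof of Lemma~\ref{lem:side}]
Let $\cS=\bigcup_i\cS_i$.
For $c\in\cG$, follow $L(c)$ from its basepoint until it first meets an arm $s(c)\in\cS$.
Let $\nu(c)$ be the cap of $L(c)$ and $s(c)$.
By the choice of $s(c)$, every arm in $\cS$ that meets $\nu(c)$ meets $s(c)$.

Divide the list $\cS_1,\ldots,\cS_{2^n}$ into its left and right halves, and divide $\cG$ into two parts according to the half that contains $s(c)$.
Let $\cG'$ be a part with $\chi(\cG')\geq\chi(\cG)/2$.
Choose $c\in\cG'$ so that the basepoint of $L(c)$ is leftmost if $\cG'$ corresponds to the left half, and rightmost otherwise.
Delete from $\cG'$ the pairs that meet $c$ or the owner of $s(c)$.
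The remaining family $\cG''$ satisfies
\[
\chi(\cG'')\geq\chi(\cG)/2-2\xi>4\xi(2^{n-1}-1).
\]
If $s(c)$ is in the left half, then the arms $L(c')$ with $c'\in\cG''$ lie outside $\nu(c)$, while the arms in the right half are based inside it.
If $s(c)$ is in the right half, then the arms $L(c')$ lie inside $\nu(c)$, while the arms in the left half are based outside it.
Either way, an arm from the half not containing $s(c)$ that meets some such $L(c')$ must meet $\nu(c)$, and hence $s(c)$.

Restrict the $2^{n-1}$ sets in that half to the arms meeting $s(c)$.
The induction hypothesis applies to these sets and $\cG''$.
It gives $n-1$ pairwise intersecting arms, to which we add $s(c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Let $i<j$ be the two largest indices in $\Lambda$, and let $J_1,J_2,J_3$ be the three heavy intervals, from left to right.
By \ref{P3}, there are pillars $u_1,u_3\in\cU_i$ based in $J_1$ and $J_3$, respectively.
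Owners of pillars in $\cU_j$ belong to $\cH_j\subseteq\cG_i$.
We first find such an owner $a$ for which $I(a)$ lies in the gap of $u_1$ and $u_3$.
\begin{itemize}
\item If the supports are narrow, let $a$ own a pillar in $\cU_j$ based in $J_2$, which exists by \ref{P3}.
Since $a\in\cG_i$, the segment $I(a)$ contains the basepoint of neither $u_1$ nor $u_3$, so it lies between them.
\item If the supports are wide, take any $c\in\cG_j(J_2)$, and let $a$ own a pillar in $\cU_j$ based in $I(c)$.
We have $a\neq c$, since $a$ meets $\nu_j$ and $c$ does not.
Laminarity gives $I(a)\subset I(c)\subset J_2$.
\end{itemize}
As $a\in\cG_i$, an arm $x$ of $a$ meets a pillar $u\in\cU_i$.
By \ref{P2}, we may choose $u$ to be $u_1$, $u_3$, or a pillar based between them.
Let $y$ be the arm containing $u$, and let $b$ be its owner.
Then $a$ and $b$ belong to $\cH_i$, they are distinct because only $b$ meets $\nu_i$, and each of them owns a pillar in $\cU_i\cup\cU_j$ based in $J$.
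Moreover, the gap of $x$ and $y$ is contained in $J$.

By \ref{T1} and Lemma~\ref{lem:nested}\,(2), this gap contains six disjoint intervals heavy for $\cG_{i-1}$.
Cut it into two intervals, $J_x$ next to $x$ and $J_y$ next to $y$, each containing three of the six.
Consider any $h\in\Lambda\setminus\{i,j\}$.
Since $\cH_i\subseteq\cG_{i-1}\subseteq\cG_h$, the six intervals are heavy for $\cG_h$, and $a$ and $b$ lie inside $\nu_h$.
If some pillar in $\cU_h$ based in $J_x$ misses $x$, then it meets $y$ by \ref{P1}, and so $y$ meets all pillars in $\cU_h$ based in $J_y$ by \ref{P2}.
Thus at least one of the following holds:
\begin{itemize}
\item $x$ meets every pillar in $\cU_h$ based in $J_x$;
\item $y$ meets every pillar in $\cU_h$ based in $J_y$.
\end{itemize}
One alternative holds for at least half of the $2^{n+1}-4$ indices $h$, and hence on a set $\Lambda'$ of $2^n-2$ of them.
Say it is the first; the second is handled in the same way, with $b$ and $J_y$.
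The induction hypothesis for $\Lambda'$ and $J_x$ gives a clique of $n-1$ pairs, each owning a pillar that meets $x$.
None of them is $a$, because each meets some $\nu_h$ with $h\in\Lambda'$.
Adding $a$ gives the required clique of size $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD}
Tara Abrishami, Marcin Briański, James Davies, Xiying Du, Jana Masaříková, Paweł Rzążewski, and Bartosz Walczak, Burling graphs in graphs with large chromatic number, arXiv:2510.19650.

\bibitem{AC}
Guillaume Aubian and Samuel Coulomb, Clique number of tournaments II, arXiv:2609.07481.

\bibitem{CSS}
Maria Chudnovsky, Alex Scott, and Paul Seymour, Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings, \emph{J. Combin. Theory Ser.~B} 150, 195--243, 2021.

\bibitem{DKMW}
James Davies, Tomasz Krawczyk, Rose McCarty, and Bartosz Walczak, Colouring polygon visibility graphs and their generalizations, arXiv:2103.07803.

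\bibitem{Gya}
András Gyárfás, On the chromatic number of multiple interval graphs and overlap graphs, \emph{Discrete Math.} 55~(2), 161--166, 1985. Corrigendum: \emph{Discrete Math.} 62~(3), 333, 1986.

\bibitem{LMPW}
Michał Lasoń, Piotr Micek, Arkadiusz Pawlik, and Bartosz Walczak, Coloring intersection graphs of arc-connected sets in the plane, \emph{Discrete Comput. Geom.} 52~(2), 399--415, 2014.

\bibitem{McG96}
Sean McGuinness, On bounding the chromatic number of L-graphs, \emph{Discrete Math.} 154~(1--3), 179--187, 1996.

\bibitem{McG00}
Sean McGuinness, Colouring arcwise connected sets in the plane~I, \emph{Graphs Combin.} 16~(4), 429--439, 2000.

\bibitem{PKK}
Arkadiusz Pawlik, Jakub Kozik, Tomasz Krawczyk, Michał Lasoń, Piotr Micek, William~T. Trotter, and Bartosz Walczak, Triangle-free intersection graphs of line segments with large chromatic number, \emph{J. Combin. Theory Ser.~B} 105, 6--10, 2014.

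\bibitem{RW}
Alexandre Rok and Bartosz Walczak, Coloring curves that cross a fixed curve, \emph{Discrete Comput. Geom.} 61, 830--851, 2019; arXiv:1512.06112.

\bibitem{RWouter}
Alexandre Rok and Bartosz Walczak, Outerstring graphs are $\chi$-bounded, \emph{SIAM J. Discrete Math.} 33~(4), 2181--2199, 2019; arXiv:1312.1559.

\bibitem{Sad}
Ankan Sadhu, A linear edge bound for $k$-quasi-planar graphs, arXiv:2611.01509.

\bibitem{Suk}
Andrew Suk, Coloring intersection graphs of $x$-monotone curves in the plane, \emph{Combinatorica} 34~(4), 487--505, 2014.

\bibitem{SW}
Andrew Suk and Bartosz Walczak, New bounds on the maximum number of edges in $k$-quasi-planar graphs, \emph{Comput. Geom.} 50, 24--33, 2015.

\end{thebibliography}

\end{document}
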